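\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark \# #1:}}

\begin{document}

\title{Sonic Sawtooth Waves and the Long-Time Profile of\\ Periodic Entropy Solutions at an Inflection Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the long-time shape of a periodic entropy solution of a one-dimensional scalar conservation law whose mean is an inflection point of the flux. The flux is any smooth function whose second derivative has only zeros of finite order, and the data are merely bounded. We prove that after a finite time every nonconstant solution consists of $2n$ sonic shocks per period, joined by rarefactions. The shocks become equally spaced and drift logarithmically in time, and the rescaled solution converges at an algebraic rate to an explicit profile. The limiting amplitude depends on the data only through the integer $n$. We also prove that $n=1$ is typical: if a first harmonic is added to a $C^1$ datum, then $n=1$ for every choice of that harmonic except at most one. The proofs use a linear delay equation for the Legendre transforms of the shock paths, a random walk along which the characteristic speed is a martingale, and Sturm's theorem on sign changes.
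\end{abstract}

\section{Introduction}

\begin{flushright}
\begin{minipage}{0.75\textwidth}
{\small\it Such sawtooth-shaped disturbances can be formed during the propagation of the wave through media where the nonlinearity predominates over competitive factors like dispersion, diffraction, and absorption.}

\hfill{\small --- O. V. Rudenko (1995)}
\end{minipage}
\end{flushright}

A periodic wave governed by a nonlinear conservation law
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad u(\cdot,0)=u_0,
\end{equation}
steepens, forms shocks and decays to its mean $\bar u$. When $f''>0$, its final shape has been known since the work of Lax \cite{Lax57}; see also \cite{DafermosBook}. It is a sawtooth of amplitude $O(1/t)$ moving with speed $f'(\bar u)$. The shocks are separated by characteristics that last forever, which issue from the global minima of the primitive of $u_0-\bar u$. The spacing of the shocks is therefore set by the data and need not be uniform.

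This description fails when $\bar u$ is an inflection point of $f$. That case is forced by symmetry in media with cubic nonlinearity, for example for plane shear waves in an isotropic solid. A shock can then be {\it sonic}: it absorbs characteristics on one side and emits new ones tangentially on the other \cite{Ballou70}, and Lax's explicit formula is no longer available. The decay of periodic solutions without convexity was studied by Greenberg \& Tong \cite{GreenbergTong73}, Conlon \cite{Conlon79} and Cheng \cite{Cheng81}, and Dafermos \cite{Dafermos85} obtained sharp rates for a flux with one inflection point. Necessary and sufficient conditions for decay are known \cite{Dafermos13,Panov13}, as are optimal regularity estimates \cite{Cheng86,Marconi18}. These results concern the size of the solution. As for its shape, an explicit self-similar wave for the cubic flux, with a logarithmic phase shift, is familiar in nonlinear acoustics from the study of an initially sinusoidal signal; see Lee-Bapty \& Crighton \cite{LeeBaptyCrighton87} and the reviews \cite{Rudenko95,RudenkoSapozhnikov04}. To our knowledge it has remained open whether such waves describe general periodic solutions and, if so, which wavelength is selected.

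Our first result is the analogue of Lax's theorem at an inflection point of any finite order, for all bounded periodic data. Every nonconstant solution approaches a train of $2n$ sonic shocks per period, and in contrast to the convex case these are always {\it equally spaced}. For $f(u)=u^3/3$, period $L$ and mean zero, one consequence is that
\[
\lim_{t\to\infty}t\,\|u(\cdot,t)\|_\infty^2=\frac{2L}{(3-2\log 2)\,n}\qquad\text{for some integer } n\ge1 .
\]
Thus the possible limiting amplitudes form a discrete set, and no nonzero solution decays faster than $t^{-1/2}$.

Our second result identifies the typical value of $n$. All values occur, but on each plane of $C^1$ data obtained by varying the first harmonic, $n=1$ everywhere except at one point at most. In particular, all the wave trains with $n\ge2$ are unstable to perturbations of period $L$.

The equal spacing comes from a martingale property. Once all shocks are sonic, the Legendre transforms of their paths solve a linear delay equation. To leading order this is the mean-value equation of a random chain of characteristics, along which the speed is a martingale. Generalized characteristics that leave a shock at a random time, with the velocity a martingale, were constructed for Burgers equation by Eyink \& Drivas \cite{EyinkDrivas15}. We use a chain of that kind, together with a Liouville argument of Choquet--Deny type \cite{ChoquetDeny60}. To treat data with infinitely many oscillations, and to select $n=1$, we count intersections with comparison solutions, a technique familiar for parabolic equations on the circle \cite{Matano82,AngenentFiedler88}.

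The paper is organized as follows. Section \ref{sec:results} states the two theorems and the known results that we use. Section \ref{sec:fronts} shows that a solution with finitely many sign changes eventually has only sonic shocks, and section \ref{sec:mart} determines its asymptotics. Section \ref{sec:general} shows that every bounded solution eventually has finitely many sign changes. Section \ref{sec:select} proves the selection of $n=1$. An appendix constructs a comparison solution needed in section \ref{sec:general}.

\section{The Sonic Sawtooth}\label{sec:results}

\subsection{Statement of Results}

We assume that $f\in C^\infty(\RR)$ and that every zero of $f''$ has finite order. This covers every real-analytic flux that is not affine. The datum $u_0\in L^\infty(\RR)$ has period $L$, and $f''$ changes sign at its mean. By translating $u$, passing to a moving frame, rescaling time and reflecting $x$ if necessary, we may assume that
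\begin{equation}\label{norm}
\int_0^Lu_0\,\rmd x=0,\qquad f(0)=0,\qquad f'(u)=u^q\,(1+O(u))\ \text{ as }u\to0,
\end{equation}
where $q\ge2$ is an even integer. Let $r>1$ be the positive root of $r^{q+1}=(q+1)r+q$, and set
\[
R=r^q,\qquad b=R-1,\qquad d=\log R,\qquad \beta=b-d>0 .
\]
For $q=2$ this gives $r=2$, $R=4$ and $\beta=3-2\log2$. Define $Y:[0,1]\to[1,R]$ and a function $\Phi$ of period $2$ by
\[
Y(\xi)-1-\log Y(\xi)=\beta\xi,\qquad \Phi(\xi)=\big(Y(\xi)/\beta\big)^{1/q}\ \text{ for }0<\xi<1,\qquad \Phi(\xi+1)=-\Phi(\xi).
\]
We call a shock {\it sonic} if its speed equals the characteristic speed of its right state.

\begin{theorem}\label{thm1}
Assume (\ref{norm}) and $u_0\not\equiv0$, and let $u$ be the entropy solution of (\ref{cl}). There are an integer $n\ge1$ and a number $x_\infty$ such that the following holds, with $\ell=L/(2n)$. For all large $t$, the function $u(\cdot,t)$ is continuous except at $2n$ sonic shocks per period, located at
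\begin{equation}\label{positions}
\gamma_j(t)=x_\infty+\ell\Big(j+\frac{\log t}{\beta}\Big)+O(t^{-1/q}),\qquad j\in\ZZ .
\end{equation}
Between $\gamma_j$ and $\gamma_{j+1}$ the function $(-1)^ju$ is positive and nondecreasing in $x$. Moreover $t\,\|u(\cdot,t)\|_\infty^q=R\ell/\beta+O(t^{-1/q})$, and
\begin{equation}\label{profile}
\int_0^L\Big|\,t^{1/q}u(x,t)-\ell^{1/q}\,\Phi\Big(\frac{x-x_\infty}{\ell}-\frac{\log t}{\beta}\Big)\Big|\,\rmd x=O(t^{-1/q}).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume (\ref{norm}) and $u_0\in C^1$. For all $(\alpha_1,\alpha_2)\in\RR^2$ with at most one exception, the datum
\[
u_0(x)+\alpha_1\cos(2\pi x/L)+\alpha_2\sin(2\pi x/L)
\]
is nonzero and its solution has $n=1$.
\end{theorem}

\subsection{Standard Facts on Entropy Solutions}\label{sec:facts}

All solutions below are bounded entropy solutions. We write $w=f'(u)$ for the characteristic speed.

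\medskip\noindent{\bf (A) Comparison} \cite{Kruzhkov70,DafermosBook}. Solutions are continuous in time with values in $L^1_{\rm loc}$. They depend continuously on uniformly bounded data in $L^1_{\rm loc}$ and on the flux in $C^1_{\rm loc}$. Suppose that two solutions take values in an interval on which $\Lambda_1\le f'\le\Lambda_2$. If $u\le v$ on $(a,c)$ at time $t$, then $u\le v$ on $(a+\Lambda_2\Delta,\,c+\Lambda_1\Delta)$ at time $t+\Delta$. The {\it potential} of $u$ is the Lipschitz function $h$, unique up to a constant, with
\[
h_x=u,\qquad h_t=-f(u).
\]
It is a viscosity solution of $h_t+f(h_x)=0$ \cite{KarlsenRisebro02}, and potentials obey the same local comparison principle.

\medskip\noindent{\bf (B) Sign changes.} For a periodic function $v$, let $Z(v)$ be its number of sign changes per period. This is the supremum of the even $N$ for which there are $N$ disjoint arcs of the circle, in cyclic order, over which the integrals of $v$ alternate strictly in sign. It is lower semicontinuous under $L^1$ convergence. Sign changes on an interval are counted in the same way.

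If $u,v$ are solutions with a common period, then $Z(u-v)$ is nonincreasing in time, and the same holds for the number of sign changes on the line. Indeed, smooth the data without adding sign changes to their difference, and add viscosity. The difference then solves a linear parabolic equation, so Sturm's theorem \cite{Matano82,Angenent88} applies, and the bound passes to the limit. There is also a local version: with the notation of (A), $u-v$ has no more sign changes on $(a+\Lambda_2\Delta,\,c+\Lambda_1\Delta)$ at time $t+\Delta$ than on $(a,c)$ at time $t$. It follows by replacing $u(\cdot,t)$ with $v(\cdot,t)$ outside $(a,c)$.

\medskip\noindent{\bf (C) Decay.} Let $\Var_m v$ be the supremum of $\sum_i|v(x_{i+1})-v(x_i)|^m$ over finite increasing sequences. Suppose that the zeros of $f''$ in the range of the solution have order at most $m-1$, where $m\ge2$. Marconi \cite[Theorem 3]{Marconi18} proved that for compactly supported data
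\[
\Var_m u(\cdot,t)\le C(1+1/t),
\]
where $C$ depends only on $f$ and on bounds for $\|u_0\|_\infty$ and the diameter of the support. By finite speed of propagation, any bounded solution therefore has one-sided limits $u(x\pm,t)$ for $t>0$. For a periodic solution and $\lambda\ge1$, apply the estimate at time $1$ to $u(\lambda x,\lambda t)$, with its data cut off outside a fixed large interval. Since $[0,2L]$ contains at least $\lambda$ periods of this function, we obtain
\begin{equation}\label{decay}
\Var_m u(\cdot,t)\le C/t\quad\text{on each closed interval of length $L$, for }t\ge1 .
\end{equation}
In particular a solution of mean zero tends to zero uniformly.

\medskip\noindent{\bf (D) Shocks across zero.} For small $k$, the tangency condition
\[
f(k)-f(k^\flat)=f'(k^\flat)(k-k^\flat)
\]
has a smooth solution $k^\flat=-k/r+O(k^2)$. To see this, put $k^\flat=-\theta k$, divide by $k^{q+1}$ and apply the implicit function theorem at $\theta=1/r$. Fix $M>0$ so small that $k\mapsto k^\flat$ is strictly decreasing on $[-M,M]$ and
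\[
kf''(k)>0,\qquad |k^\flat|<|k|,\qquad f'(k)/(2R)\le f'(k^\flat)<f'(k)\qquad\text{for }0<|k|\le M .
\]
We call a periodic solution of mean zero {\it small} if $|u|\le M$. By (C), every periodic solution of mean zero is small after some time. For small solutions $w\ge0$, and (\ref{decay}) holds with $m=q$, so that $w\le C/t$.

By Oleinik's chord condition, an admissible jump of speed $\sigma$ in a small solution, with left state $u^-\ne0$ and $u^-u^+\le0$, satisfies
\begin{equation}\label{chord}
f'(u^+)\le f'\big((u^-)^\flat\big)\le\sigma .
\end{equation}
If the first inequality is an equality, then $u^+=(u^-)^\flat$ and so is the second. This is the sonic case.

\medskip\noindent{\bf (E) Characteristics.} Suppose that a small solution has one sign in an open set $\Omega$. The flux is strictly convex, or strictly concave, on its range there, so the Lax--Oleinik formula holds locally \cite{Lax57,DafermosBook}. It gives $w(x-,t)\ge w(x+,t)$ in $\Omega$. The {\it characteristic} through $(x,t)\in\Omega$ is the line of speed $f'(k)$, with {\it state} $k=u(x-,t)$, drawn backward in time for as long as it stays in $\Omega$. At its earlier points $u$ is continuous and equal to $k$, and along it
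\begin{equation}\label{hchar}
\rmd h/\rmd t=kf'(k)-f(k).
\end{equation}

\section{Fronts and Characteristics}\label{sec:fronts}

In this section and the next, $u$ is a small solution such that
\begin{equation}\label{finite}
Z(u_0)<\infty,\qquad u(\cdot,t)\not\equiv0\ \text{ for all }t\ge0 .
\end{equation}
We put $\Lambda=\max_{[-M,M]}f'$. The substitution $u\mapsto-u$, $f(u)\mapsto-f(-u)$ preserves our assumptions, so we give each argument for one sign only.

\subsection{Construction of the Fronts}

A {\it sign partition} at time $t$ is a strictly increasing sequence $(a_j)_{j\in\ZZ}$, with $a_{j+N}=a_j+L$ for some even $N\ge2$, such that $(-1)^ju(\cdot,t)\ge0$ on $(a_j,a_{j+1})$. At time $0$ there is one with $N=Z(u_0)$. Given a sign partition at time $t$, define
\begin{equation}\label{frontdef}
\gamma_j(t')=\min\big\{y\in[a_j,a_{j+1}]:\ (-1)^ju\ge0\ \text{ a.e.\ on }(y,a_{j+1})\times(t,t')\big\}
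\end{equation}
for $0\le t'-t\le\min_j(a_{j+1}-a_j)/(2\Lambda)$. The curve $\gamma_j$ starts at $a_j$, is nondecreasing, and is $\Lambda$-Lipschitz by (A).

The points $\gamma_j(t')$ again form a sign partition. To check this, take $j$ even and $a_j<y<\gamma_j(t')$. We must show that $u(\cdot,t')\le0$ on $(a_j,y)$. At some time $t''\in(t,t')$ the solution is negative on a subset of $(y,a_{j+1})$ of positive measure. Replace $u(\cdot,t)$ by $-M$ to the left of $a_{j-1}$ and by $M$ to the right of $a_{j+1}$. By (B) the resulting solution on the line has a single sign change, from negative to positive. Hence $u(\cdot,t'')\le0$ on $(a_{j-1}+\Lambda(t''-t),y)$, and (A) gives the claim.

We repeat this step indefinitely. If the steps accumulate at a finite time, then some of the curves meet at that time, which we call a {\it collision}. We delete coincident curves in adjacent pairs, relabel, and continue with a smaller $N$. Some curves always remain, because $u(\cdot,t)$ is nonzero and has mean zero. There are thus only finitely many collisions. We call the curves $\gamma_j$ {\it fronts}, and the open region $\Omega_j$ between $\gamma_j$ and $\gamma_{j+1}$ the $j$th {\it tooth}.

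\begin{proposition}\label{prop:char}
On a time interval $(T,T')$ without collisions the following hold.
\begin{itemize}
\item[(i)] For $t<t'$,
\begin{equation}\label{hfront}
0\le(-1)^j\big[h(\gamma_j(t'),t')-h(\gamma_j(t),t)\big]\le M\big(\gamma_j(t')-\gamma_j(t)\big).
\end{equation}
\item[(ii)] A characteristic in $\Omega_j$, followed backward, does not meet $\gamma_{j+1}$ after time $T$. Consequently $\dot\gamma_{j+1}(t)\le\sup\{w(x,t):(x,t)\in\Omega_j\}$ for a.e.\ $t$.
\item[(iii)] If a characteristic in $\Omega_j$ meets $\gamma_j$ at a time $t_0>T$, then its state $k$ is nonzero, and $|u|\le|k|$ between $\gamma_j$ and the characteristic.
\end{itemize}
\end{proposition}

\begin{proof}
Let $j$ be even, so that $u\ge0$ in $\Omega_j$.

(i) It suffices to take $t'$ close to $t$. The minimum of $h(\cdot,t)$ over $[\gamma_{j-1}(t),\gamma_{j+1}(t)]$ is attained at $\gamma_j(t)$, so comparison of $h$ with a constant gives the first inequality. The segment $\{\gamma_j(t')\}\times[t,t']$ is a limit of vertical segments in $\Omega_j$, where $h_t=-f(u)\le0$. Hence $h(\gamma_j(t'),t')\le h(\gamma_j(t'),t)$, and $|h_x|\le M$ gives the second inequality.

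(ii) Suppose that a characteristic $x(t)$ with state $k\ge0$ meets $\gamma_{j+1}$ at time $t_0$. By (i), $h$ is nonincreasing along $\gamma_{j+1}$. With (\ref{hchar}) this gives, for $t>t_0$,
\[
0\le\int_{x(t)}^{\gamma_{j+1}(t)}u(x',t)\,\rmd x'\le-(t-t_0)\big(kf'(k)-f(k)\big).
\]
Since $kf'(k)>f(k)$ for $k>0$, we get $k=0$. Thus $x(t)=\gamma_{j+1}(t_0)$, and $u$ vanishes between this vertical line and the front. But then $y=\gamma_{j+1}(t_0)$ remains admissible in the minimum (\ref{frontdef}) defining $\gamma_{j+1}$ for a short time after $t_0$. So $\gamma_{j+1}(t)=x(t)$, which contradicts $(x(t),t)\in\Omega_j$. The bound on the speed follows by taking characteristics through points $x\uparrow\gamma_{j+1}(t)$.

(iii) A vertical line followed backward cannot meet the nondecreasing curve $\gamma_j$, so $k>0$. Integrate the entropy inequality for $(u-k)_+$ over the region between the curve $\frac12(\gamma_{j-1}+\gamma_j)$ and the characteristic, starting at time $t_0$. The entropy vanishes at time $t_0$, and its traces vanish on both lateral boundaries. It therefore vanishes throughout.
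\end{proof}

In case (iii) we say that the characteristic is {\it emitted} at time $t_0$.

\subsection{The Sonic Regime}

Write $u_j^\pm(t)=u(\gamma_j(t)\pm,t)$ and $w_j^\pm=f'(u_j^\pm)$.

\begin{proposition}\label{prop:sonic}
There are times $T_2<T_3$, later than all collisions, with the following properties. Each $\gamma_j$ is concave on $[T_2,\infty)$. For $t>T_3$ it is a $C^1$ sonic shock, with $u_j^+=(u_j^-)^\flat$, and its speed is positive and tends to zero. For $t>T_3$ the function $|u(\cdot,t)|$ is continuous, positive and nondecreasing in each tooth, and
\begin{equation}\label{legendre}
x=X_j\big(w(x,t)\big)+t\,w(x,t)\quad\text{in }\Omega_j,\qquad\text{where}\quad X_j(w)=\sup_{t'\ge T_2}\big(\gamma_j(t')-wt'\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be later than all collisions.

{\it Step 1. Every front tends to $+\infty$.} Otherwise, by periodicity, all fronts have finite limits $g_j$. We claim that $\gamma_{j+1}$ is constant on $[T,\infty)$ whenever $g_j<g_{j+1}$. Take $j$ even and suppose not. There is then $\delta>0$ with
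\[
\max\{g_j,\gamma_{j+1}(T)\}\le g_{j+1}-2\delta .
\]
Let $t$ be large and $g_{j+1}-\delta<x<\gamma_{j+1}(t)$. By Proposition \ref{prop:char}(ii), the characteristic through $(x,t)$ reaches either $\gamma_j$ or time $T$. It travels a distance at least $\delta$, so $w(x,t)\ge\delta/t$. Let $k>0$ satisfy $f'(k)=\delta/t$. Compare $u$ with the Riemann solution from $k$ to $-M$ centered at $(\gamma_{j+1}(t),t)$, which equals $k$ to the left of a shock of speed $f'(k^\flat)$. We obtain $\dot\gamma_{j+1}(t)\ge\delta/(2Rt)$ for a.e.\ large $t$, so $\gamma_{j+1}$ is unbounded. This contradiction proves the claim.

By periodicity $g_j<g_{j+1}$ for some $j$. The claim then gives $g_{j+1}=\gamma_{j+1}(T)<\gamma_{j+2}(T)\le g_{j+2}$, and by induction all fronts are constant. By (\ref{hfront}) the integral of $u$ over each tooth is constant in time. Since $u\to0$, it follows that $u(\cdot,T)\equiv0$, contrary to (\ref{finite}).

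{\it Step 2. For every $T'\ge T$, all characteristics at sufficiently late times are emitted after $T'$.} If a characteristic of speed $w$ through $(x,t)\in\Omega_j$ reaches time $T'$, then
\[
\gamma_j(t')\le\gamma_{j+1}(T')+w\,(t'-T')\qquad\text{for }T'\le t'\le t .
\]
By Step 1 we can fix $t'$ with $\gamma_j(t')>\gamma_{j+1}(T')+1$. Since $w\le C/t$, the inequality fails for large $t$.

Applying this with $T'=T$, we get from Proposition \ref{prop:char}(iii) a time $T_1$ after which $|u(\cdot,t)|$ is positive and nondecreasing in each tooth. It is then also continuous there, by (E).

{\it Step 3. The fronts become sonic.} For $t>T_1$, $|u_j^-(t)|$ is the supremum of $|u(\cdot,t)|$ over tooth $j-1$. Both neighboring teeth have the opposite sign, so this supremum is nonincreasing in time by (A). Therefore
\[
\omega_j(t):=f'\big((u_j^-(t))^\flat\big)
\]
is positive, nonincreasing and tends to zero. The solution now has locally bounded variation, so (\ref{chord}) gives $w_j^+\le\omega_j\le\dot\gamma_j$ for a.e.\ $t>T_1$. A characteristic of speed $w$ emitted at $t_0>T_1$ lies to the right of $\gamma_j$ just after $t_0$, so
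\begin{equation}\label{lower}
w\ge\omega_j(t_0+).
\end{equation}
By Step 2 there is $T_2$ such that all characteristics at times $t\ge T_2$ are emitted after $T_1$. For such $t$, (\ref{lower}) gives $w_j^+(t)\ge\omega_j(t)$. Hence $w_j^+=\omega_j=\dot\gamma_j$ a.e.\ on $[T_2,\infty)$, and $\gamma_j$ is concave there.

{\it Step 4. Characteristics are emitted tangentially.} Take $j$ even, and consider a characteristic of speed $w$ emitted at $t_0>T_2$. We claim that $w\le\omega_j(t_0-)$. If not, choose $t<t_0$ close to $t_0$, and $k'>0$, such that
\[
w_j^+(t)=\omega_j(t)<f'(k')<w .
\]
Then $u(\cdot,t)\le k'$ on $(\gamma_{j-1}(t),y)$ for some $y>\gamma_j(t)$. Comparison with the rarefaction from $k'$ to $M$ centered at $(y,t)$ gives
\[
u(x,t')\le k'\qquad\text{for}\quad\gamma_{j-1}(t)+\Lambda(t'-t)<x<y+f'(k')(t'-t).
\]
By concavity of $\gamma_j$, this region contains a neighborhood of $(\gamma_j(t_0),t_0)$ if $t$ is close enough to $t_0$. That contradicts $w>f'(k')$.

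Together with (\ref{lower}), the claim shows that the characteristic is a supporting line of $\gamma_j$. By Step 2 this proves (\ref{legendre}) for $t>T_3$, with $T_3$ large. Note that $X_j$ is finite and convex, hence continuous, on $w>0$.

{\it Step 5. The fronts are $C^1$.} Letting $x\uparrow\gamma_j(t)$ in (\ref{legendre}) gives
\begin{equation}\label{incoming}
\gamma_j(t)=X_{j-1}\big(w_j^-(t)\big)+t\,w_j^-(t).
\end{equation}
The convex function $w\mapsto X_{j-1}(w)+tw$ attains its minimum $\gamma_{j-1}(t)$ at $w=\omega_{j-1}(t+)$. To the right of that point it takes the larger value $\gamma_j(t)$ at most once. Both one-sided limits $w_j^-(t\pm)$ satisfy (\ref{incoming}), and both are at least $\omega_{j-1}(t+)$ because $w_j^-\ge w_{j-1}^+\ge\omega_{j-1}$. So they coincide. Thus $\omega_j$ is continuous and $\gamma_j$ is $C^1$. Finally, letting $x\downarrow\gamma_j(t)$ in (\ref{legendre}) shows that $w_j^+(t)$ is a supporting slope at $t$. Hence $w_j^+(t)=\omega_j(t)=\dot\gamma_j(t)$ for every $t>T_3$.
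\end{proof}

\section{Martingale Representation and Equal Spacing}\label{sec:mart}

Let $N=2n$ be the final number of fronts per period and $\ell=L/N$. For small $w>0$ there is a time $\tau>T_3$ at which $\dot\gamma_j(\tau)=w$. Since the shock is sonic, its incoming speed $w^*=w_j^-(\tau)$ depends only on $w$ and the parity of $j$. By (D),
\[
w^*=Rw\,\big(1+O(w^{1/q})\big).
\]
We have $\gamma_j(\tau)=X_j(w)+w\tau$, and comparison with (\ref{incoming}) gives
\begin{equation}\label{refract}
(w^*-w)\,\tau=X_j(w)-X_{j-1}(w^*).
\end{equation}
So $\tau$ is unique and continuous in $w$. It follows that $X_j$ is $C^1$ for small $w$, with $X_j'(w)=-\tau$, and (\ref{refract}) is a {\it linear} equation for the $X_j$.

Put $w=e^{-s}$ and $z_j(s)=X_j(e^{-s})$. The derivative $z_j'(s)=\tau\dot\gamma_j(\tau)$ is bounded, because $w\le C/t$. Dividing (\ref{refract}) by $w$, we therefore obtain for large $s$
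\begin{equation}\label{delay}
b\,z_j'(s)=z_j(s)-z_{j-1}(s-d)+O(e^{-s/q}),\qquad z_{j+N}=z_j+N\ell .
\end{equation}

\begin{proposition}\label{prop:linear}
Let $C^1$ functions $z_j$ with bounded derivatives satisfy (\ref{delay}) for large $s$. Then there is a constant $c$ such that
\begin{equation}\label{linasym}
z_j(s)=c+\ell\,(j+s/\beta)+O(e^{-s/q}),\qquad z_j'(s)=\ell/\beta+O(e^{-s/q}).
\end{equation}
\end{proposition}

\begin{proof}
The functions $\ell(j+s/\beta)$ solve (\ref{delay}) with no error term. Subtract them from $z_j$ and multiply by a smooth cutoff equal to $1$ for large $s$. This gives functions $y_j$ on $\RR$, which are $N$-periodic in $j$, grow at most linearly, and satisfy
\[
y_j(s)-b\,y_j'(s)=y_{j-1}(s-d)+g_j(s).
\]
Here $|g_j(s)|\le Ce^{-s/q}$, and $g_j$ vanishes near $-\infty$. Let $\mathcal E$ be an exponential random variable of mean one. Integration by parts gives $y_j(s)=\EE\,(y_j-by_j')(s+b\mathcal E)$, so that
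\begin{equation}\label{meanvalue}
y=Py+G,\qquad (Py)_j(s)=\EE\,y_{j-1}(s+b\mathcal E-d),\qquad G_j(s)=\EE\,g_j(s+b\mathcal E),
\end{equation}
with $|G_j(s)|\le C\min\{e^{-s/q},e^{s/b}\}$.

Let $S_k$ be the random walk from $S_0=s$ whose increments are independent copies of $b\mathcal E-d$. Since
\[
\EE\,e^{-(b\mathcal E-d)}=\frac{R}{1+b}=1,
\]
the speed $e^{-S_k}$ is a martingale. As $q>1$, the strict Jensen inequality gives
\[
\rho:=\EE\,e^{-(b\mathcal E-d)/q}<1 .
\]
The series $\tilde y_j(s)=\sum_{k\ge0}\EE\,G_{j-k}(S_k)$ therefore converges. It solves $\tilde y=P\tilde y+G$ and satisfies $|\tilde y_j(s)|\le Ce^{-s/q}$.

The function $\tilde y$ is also bounded on all of $\RR$. Indeed, by the Markov property at the first visit, the expected number of visits of the walk to any unit interval is at most
\[
\sum_{k\ge0}\mathbb P(S_k-S_0\le1)\le e^{1/q}\sum_{k\ge0}\rho^k,
\]
while the suprema of $|G|$ over consecutive unit intervals are summable.

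Thus $y-\tilde y$ is $P$-invariant and grows at most linearly. Expand it in the characters $\zeta^j$, with $\zeta^N=1$. The coefficient $v(s)$ of $\zeta^j$ is a tempered distribution whose Fourier transform satisfies
\[
\big(1-\zeta^{-1}\varphi(\theta)\big)\,\hat v=0,\qquad\varphi(\theta)=\frac{e^{-id\theta}}{1-ib\theta}.
\]
We have $|\varphi(\theta)|<1$ for real $\theta\ne0$, while $\varphi(0)=1$ and $\varphi'(0)=i\beta\ne0$. Hence $\hat v=0$ if $\zeta\ne1$, and $\hat v$ is a multiple of the Dirac mass at $0$ if $\zeta=1$. So $y-\tilde y$ is constant. This proves the first estimate in (\ref{linasym}), and the second follows from (\ref{delay}).
\end{proof}

\begin{proposition}\label{prop:finitecase}
The conclusions of Theorem \ref{thm1} hold for every small solution satisfying (\ref{finite}), and $2n\le Z(u_0)$.
\end{proposition}

\begin{proof}
The qualitative statements are contained in Proposition \ref{prop:sonic}. The second estimate in (\ref{linasym}), with $w\le C/t$, gives
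\[
t\,w_j^+(t)=\ell/\beta+O(t^{-1/q}),\qquad t\,w_j^-(t)=R\ell/\beta+O(t^{-1/q}).
\]
This proves the statement on $\|u\|_\infty$. It also shows that $\eta=\beta tw/\ell$ increases across each tooth from $1+O(t^{-1/q})$ to $R+O(t^{-1/q})$. Inserting the first estimate of (\ref{linasym}) into (\ref{legendre}), we find that in $\Omega_j$
\[
x=x_\infty+\ell\Big(j+\frac{\log t}{\beta}\Big)+\frac{\ell}{\beta}\,(\eta-1-\log\eta)+O(t^{-1/q}),\qquad x_\infty=c+\frac\ell\beta\Big(1+\log\frac\beta\ell\Big).
\]
At the left end of the tooth this is (\ref{positions}). Inside the tooth it says that the monotone graph of $\eta(\cdot,t)$ is within horizontal distance $O(t^{-1/q})$ of the translated and dilated graph of $Y$. The area between the two graphs is therefore $O(t^{-1/q})$. Since $|u|=w^{1/q}(1+O(t^{-1/q}))$, we obtain (\ref{profile}).
\end{proof}

\rem{1} One step of the chain in (\ref{meanvalue}) starts on a characteristic of tooth $j$ and goes to its point of tangency with $\gamma_j$. It slides forward along that shock for a random time, and then leaves along the incoming characteristic of tooth $j-1$. On average the loss of speed along the shock exactly balances the factor $R$ gained on leaving it.

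\rem{2} Shifting the origin of time changes $\log t$ by $O(1/t)$, which does not affect Theorem \ref{thm1}. The theorem is thus proved for every solution that never vanishes identically and has finitely many sign changes at some time.

\section{Arbitrary Bounded Data}\label{sec:general}

We now show that every nonzero solution has the two properties in Remark \# 2. We first exclude fast decay. We then show that a solution with infinitely many sign changes at all times would produce, in a scaling limit, a wave confined forever to a bounded interval, and that no such wave exists.

\subsection{No Fast Decay}

The solutions in this subsection need not be small.

\begin{proposition}\label{prop:bv}
If $u_0\not\equiv0$ is periodic and locally of bounded variation, then $u(\cdot,T)\not\equiv0$ for every $T$.
\end{proposition}

\begin{proof}
For $k\in\RR$ let
\[
D(k)=\int_0^L(u_0-k)_+\,\rmd x-\int_0^L(u(x,T)-k)_+\,\rmd x .
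\]
A solution of bounded variation dissipates entropy only at its jumps \cite{DafermosBook}. Hence $D(k)=\int_0^T\sum\mu(k)\,\rmd t$, where the sum runs over the jumps in one period. Here
\[
\mu(k)=|f(k)-f(u^-)-\sigma(k-u^-)|
\]
on the interval $I$ with endpoints $u^\pm$, and $\mu=0$ elsewhere. By the chord condition, the expression inside the absolute value has one sign on $I$ and vanishes at the endpoints. So $\mu''\ge-C\mathbf 1_I$ in the sense of distributions. Since $\sum|I|$ is at most the variation of $u_0$ per period, $D''$ is bounded below by an integrable function and has no negative atom.

If $u(\cdot,T)\equiv0$, then $D''=\nu-L\delta_0$, where $\nu$ is the image of Lebesgue measure on $[0,L]$ under $u_0$. It follows that $\nu(\{0\})=L$, that is, $u_0\equiv0$.
\end{proof}

The next observation will be used twice. It says that a rapidly oscillating comparison solution must lose an intersection with $u$.

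\begin{proposition}\label{prop:loss}
Let $u,V$ be solutions for $t\ge t_0$ with a common period $L'>8\delta$, and with values in an interval on which $|f'|\le\Lambda$. Put $t_1=t_0+\delta/\Lambda$. Suppose that, for some $c>0$ and some $x_*$:
\begin{itemize}
\item[(a)] at time $t_0$, $|V|>|u|$ a.e.\ and $Z(V)=N<\infty$;
\item[(b)] at time $t_0$, $u\ge c$ on $(x_*-4\delta,x_*+4\delta)$ and $V$ changes sign in $(x_*-\delta,x_*+\delta)$;
\item[(c)] at time $t_1$, $|V|<c$.
\end{itemize}
Then $Z(V-u)<N$ for all $t\ge t_1$.
\end{proposition}

\begin{proof}
At time $t_0$ the difference $V-u$ has the sign of $V$, so it has at most $N-1$ sign changes on $(x_*+\delta,\,x_*+L'-\delta)$. By (B), at time $t_1$ it has at most $N-1$ on $(x_*+2\delta,\,x_*+L'-2\delta)$. By (A) and (c), at that time it is negative on $(x_*-3\delta,\,x_*+3\delta)$. These two arcs cover the circle and overlap at both ends. So $Z(V-u)\le N-1$ at time $t_1$, and hence at all later times.
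\end{proof}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem \ref{thm1},
\[
\limsup_{t\to\infty}\,t^{1/q}\,\|u(\cdot,t)\|_{L^1(0,L)}>0 .
\]
In particular $u(\cdot,t)\not\equiv0$ for every $t$.
\end{proposition}

\begin{proof}
Let $W$ be the solution with datum $K\operatorname{sign}\sin(2\pi x/L)$, where $K>\|u_0\|_\infty$. It never vanishes identically by Proposition \ref{prop:bv}, and $Z(W)\le2$ by (B). So Theorem \ref{thm1} holds for $W$, with $n=1$.

Choose $t_0>0$ with $u(\cdot,t_0)\not\equiv0$. This function has mean zero and one-sided limits, so it is at least some $c>0$ on an interval $(x_*-4\delta,x_*+4\delta)$. Set
\[
V(x,t)=W\big(mx,\,m(t-t_0)\big).
\]
Since $W\to0$ uniformly, Proposition \ref{prop:loss} applies when the integer $m$ is large. Thus $Z(V-u)<2m$ at all late times. On the other hand, along a suitable sequence $t\to\infty$, the functions $t^{1/q}V(\cdot,t)$ converge in $L^1$ to a profile with $2m$ sign changes. If $t^{1/q}u(\cdot,t)\to0$ in $L^1$, then $t^{1/q}(V-u)$ has the same limit. This contradicts the lower semicontinuity of $Z$.
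\end{proof}

\subsection{No Confinement}

In this subsection the flux is the pure power
\begin{equation}\label{pure}
f_\infty(u)=u^{q+1}/(q+1).
\end{equation}
We need a comparison solution that starts with very narrow teeth and later has one wide tooth, without any tooth being destroyed. It is constructed in Appendix A.

\begin{proposition}\label{prop:V}
Given $\ell,L>0$, there are an even $N$, a time $T_V>1$ and a solution $V$ for the flux (\ref{pure}), defined for $0<t\le T_V$ and of period $N\ell$, with the following properties.
\begin{itemize}
\item[(i)] At each time a period consists of $N$ intervals, or teeth, on which $V$ is alternately positive and negative.
\item[(ii)] For $0<t\le1$ every tooth has width at most $2\ell$, and $\ell/(2\beta)\le t|V|^q\le2R\ell/\beta$.
\item[(iii)] At time $T_V$ one tooth contains $[0,L]$ in its interior.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:confine}
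Let $U$ be a solution on $\RR\times[0,\infty)$ for the flux (\ref{pure}). If $U$ vanishes outside $[0,L]$ at all times, then $U\equiv0$.
\end{proposition}

\begin{proof}
Suppose not, and let $K=\|U\|_\infty$. After replacing $U$ by $-U$ if necessary, we have $U(\cdot,t_0)\ge c>0$ on some interval $(x_*-4\delta,x_*+4\delta)$ at some time $t_0$. Put $\Lambda=8RK^q$, and decrease $\delta$ so that $\delta\le\Lambda/2$. Choose $\ell$ so small that
\[
\ell<\delta,\qquad t_a:=\frac{\ell}{4\beta K^q}\le\frac12,\qquad\frac{2R\ell\Lambda}{\beta\delta}<c^q,
\]
and let $V$ be given by Proposition \ref{prop:V}. Its period $N\ell$ exceeds $L$. Repeating $U$ with this period gives a periodic solution, again denoted by $U$, because the supports of the copies are separated.

By (ii), $2K^q\le|V|^q\le\Lambda$ at time $t_a$, and $|V|<c$ at time $t_a+\delta/\Lambda$. Also $V(\cdot,t_a)$ changes sign in $(x_*-\delta,x_*+\delta)$. Proposition \ref{prop:loss} therefore applies to $V(\cdot,t_a+t)$ and $U(\cdot,t_0+t)$, and gives
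\[
Z\big(V(\cdot,T_V)-U(\cdot,t_0+T_V-t_a)\big)<N .
\]
But by (iii), each of the $N$ teeth of $V(\cdot,T_V)$ contains an interval on which $U=0$. So the difference has at least $N$ sign changes, a contradiction.
\end{proof}

\subsection{Finiteness of the Number of Sign Changes}

\begin{proposition}\label{prop:vertical}
If a small solution has $Z(u(\cdot,t))=\infty$ for all $t$, then there is a point $x_1$ such that $h(x_1,\cdot)$ is constant on $[1,\infty)$.
\end{proposition}

\begin{proof}
Let $u^m$ be the solution whose datum is the average of $u_0$ over each of $m$ equal cells per period. It is small, and for large $m$ it satisfies (\ref{finite}) by Proposition \ref{prop:bv}. We have $u^m\to u$ in $L^1$ at each time, and suitably normalized potentials $h^m$ converge to $h$ locally uniformly.

Fix $T>1$. The number $N_m$ of fronts of $u^m$ per period at time $T$ is at least $Z(u^m(\cdot,T))$, so $N_m\to\infty$. Adjacent teeth have opposite signs. Proposition \ref{prop:char}(ii) and (\ref{decay}) therefore show that, for a.e.\ $t\ge1$, the sum of the speeds of all fronts in a period is at most
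\[
C\,\Var_qu^m(\cdot,t)\le C'/t,
\]
with constants independent of $m$. Distinct fronts at time $T$ are continuations of distinct fronts at all earlier times. Hence one of them, say $\gamma$, moves by at most $\eta_m=C'(\log T)/N_m$ during $[1,T]$. By (\ref{hfront}), the oscillation of $h^m(\gamma(1),\cdot)$ on $[1,T]$ is at most $3M\eta_m$.

Letting $m\to\infty$, we see that the closed set of $x\in\RR/L\ZZ$ for which $h(x,\cdot)$ is constant on $[1,T]$ is nonempty. These sets decrease as $T$ increases, so they have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop:lower} the solution never vanishes identically. After shifting the origin of time we may assume that it is small. By Remark \# 2 of section \ref{sec:mart}, it remains to exclude that $Z(u(\cdot,t))=\infty$ for all $t$. In that case we can use Proposition \ref{prop:vertical} to translate $x$ and normalize $h$ so that $h(0,t)=0$ for $t\ge1$.

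The rescaled functions $u_\lambda(x,t)=\lambda^{1/q}u(x,\lambda t)$ are solutions for the fluxes $\lambda^{1+1/q}f(\lambda^{-1/q}\,\cdot\,)$, which tend to $f_\infty$ in $C^1_{\rm loc}$. By (\ref{decay}), the functions $u_\lambda(\cdot,1)$ are uniformly bounded and have uniformly bounded $q$-variation per period. They are thus precompact in $L^1(0,L)$. By Proposition \ref{prop:lower} they have a nonzero limit along some sequence $\lambda\to\infty$. By (A), along that sequence $u_\lambda$ converges for $t\ge1$ to a nonzero periodic solution $U$ for the flux $f_\infty$.

The potential of $U$ vanishes on the line $x=0$, so
\[
\int_{t_1}^{t_2}f_\infty(U(x,t))\,\rmd t=O(|x|)\qquad\text{for }1\le t_1<t_2 .
\]
Letting $x\to0\pm$ gives $U(0\pm,t)=0$ for a.e.\ $t$. Setting $U$ equal to zero outside $(0,L)$ therefore creates no jump along $x=0$ or $x=L$, and yields an entropy solution on the line. This solution is nonzero and confined to $[0,L]$, contrary to Proposition \ref{prop:confine}.
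\end{proof}

\section{Selection of the Longest Wave}\label{sec:select}

We use the simplest case of the Sturm--Hurwitz theorem. If an $L$-periodic function $F$ has $Z(F)\le2$ and is orthogonal to $1$, $\cos(2\pi x/L)$ and $\sin(2\pi x/L)$, then $F=0$. Indeed, some nontrivial combination of these three functions has the sign of $F$ wherever $F\ne0$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that two different pairs are exceptional, and let $u^1,u^2$ be their solutions. At most one of the data is zero, so we may assume $u^1\not\equiv0$. Let $t_m=e^{2\beta m}$. By Theorem \ref{thm1},
\[
t_m^{1/q}\,u^i(\cdot,t_m)\to\Psi_i\quad\text{in }L^1(0,L).
\]
Here $\Psi_1$ is nonconstant, and each $\Psi_i$ either vanishes or has mean zero and period $L/n_i$ with $n_i\ge2$. In particular the Fourier coefficients of $\Psi_i$ of orders $0$ and $\pm1$ vanish.

The initial difference $u^1_0-u^2_0$ is a nonzero first harmonic, so it has two simple zeros per period. For small $y$, the function $u_0^1(\cdot+y)-u_0^2$ is close to it in $C^1$ and also has exactly two sign changes. By (B),
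\[
Z\big(\Psi_1(\cdot+y)-\Psi_2\big)\le2 .
\]
Hence $\Psi_1(\cdot+y)=\Psi_2$ for all small $y$. This makes $\Psi_1$ constant, a contradiction.
\end{proof}

\rem{1} The datum $\sin(2\pi mx/L)$ has $n=m$. This follows by applying Theorem \ref{thm1} with period $L/m$, since $2n\le Z(u_0)$ by (B). For $m\ge2$ this datum is thus the exception in Theorem \ref{thm2}. Adding any nonzero first harmonic, however small, destroys all but two of the $2m$ shocks and multiplies the limiting amplitude by $m^{1/q}$.

\section{Final Discussion}

For a convex flux, a periodic solution remembers where the primitive of its datum is smallest, because the characteristics from those points are never absorbed. At an inflection point every characteristic is absorbed in finite time. To leading order the solution then retains only the integer $n$ and the phase $x_\infty$. Any persistent inequality of the teeth is ruled out by Proposition \ref{prop:linear}, so the teeth must either equalize or be reduced in number.

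We have not obtained a formula for $n$ or $x_\infty$ in terms of the data, and we do not claim that the error $O(t^{-1/q})$ is optimal for every flux. Our proof of Theorem \ref{thm2} uses the $C^1$ regularity of the data. It would also be interesting to treat stationary random data on the line, where the destruction of teeth can continue forever.

\section*{Appendix A: A Sawtooth with One Growing Tooth}

We prove Proposition \ref{prop:V} by reversing the passage from shock paths to the delay equation.

\medskip\noindent{\it From the delay equation to a solution.} Let $N$ be even, and let $z_j$ be smooth functions on $(-\infty,S]$ such that
\begin{equation}\label{exact}
b\,z_j'(s)=z_j(s)-z_{j-1}(s-d),\qquad z_{j+N}=z_j+N\ell,
\end{equation}
\begin{equation}\label{valid}
0<c_1\le z_j'\le c_2,\qquad z_j'+z_j''>0 .
\end{equation}
Then $\tau_j(s)=e^sz_j'(s)$ increases strictly from $0$. For $0<t<c_1e^S$ define
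\[
s_j(t)=\tau_j^{-1}(t),\qquad\gamma_j(t)=z_j(s_j)+te^{-s_j}.
\]
We have $\dot\gamma_j=e^{-s_j}$. Since $te^{-s_j}=z_j'(s_j)$ and $e^d=1+b$, equation (\ref{exact}) also gives
\[
\gamma_j(t)=z_{j-1}(s_j-d)+te^{-(s_j-d)} .
\]
Differentiating (\ref{exact}) yields $R\,[\tau_{j+1}(s)-\tau_j(s-d)]=b\,\tau_{j+1}'(s)>0$, and hence $s_{j+1}-d<s_j$. On the interval $s_{j+1}-d<s<s_j$, the function $z_j(s)+te^{-s}$ has derivative $e^{-s}(\tau_j(s)-t)<0$. It therefore decreases from $\gamma_{j+1}(t)$ to $\gamma_j(t)$, and
\begin{equation}\label{width}
\gamma_{j+1}(t)-\gamma_j(t)=\int_{s_{j+1}-d}^{s_j}\big(te^{-s}-z_j'(s)\big)\,\rmd s>0 .
\end{equation}
For $s$ in this interval set
\[
V\big(z_j(s)+te^{-s},\,t\big)=(-1)^je^{-s/q}.
\]
Between the curves $\gamma_j$, the function $V$ is smooth and constant along lines of speed $V^q$, so it is a classical solution. Along $\gamma_j$ we have $V^-=-rV^+$ and $\dot\gamma_j=(V^+)^q$, which is an admissible sonic shock. Thus $V$ is an entropy solution of period $N\ell$ with property (i).

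\medskip\noindent{\it Choice of the functions $z_j$.} The exponential $e^{i\kappa j+\lambda s}$ solves the differential equation in (\ref{exact}) when $b\lambda=1-e^{-i\kappa-d\lambda}$. For small real $\kappa$ this equation has a root
\[
\lambda(\kappa)=\frac{i\kappa}{\beta}+\frac{b^2}{2\beta^3}\,\kappa^2+O(\kappa^3),\qquad\lambda(-\kappa)=\overline{\lambda(\kappa)} .
\]
Fix a strictly positive trigonometric polynomial
\[
\phi(\xi)=1+\sum_{0<|k|\le k_0}\phi_ke^{2\pi ik\xi}\qquad\text{with}\qquad A:=\phi(0)>L/\ell,
\]
for example the average of $1$ and a Fej\'er kernel of high order. For large even $N$ and $s\le S:=N$ put
\[
z_j(s)=\ell\Big[\,j+\frac s\beta+N\sum_{0<|k|\le k_0}\frac{\phi_k}{2\pi ik}\exp\Big(\frac{2\pi ikj}{N}+\lambda\Big(\frac{2\pi k}{N}\Big)s\Big)\Big].
\]
These functions are real and satisfy (\ref{exact}). Write $\lambda(2\pi k/N)=2\pi ik/(\beta N)+\mu_{k,N}/N^2$, so that $\mu_{k,N}\to\mu k^2$ as $N\to\infty$, where $\mu=2\pi^2b^2/\beta^3>0$. With $\xi=(j+s/\beta)/N$ and $\sigma=\max\{-s,0\}/N^2$, we have, uniformly in $j$ and $s\le N$,
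\begin{equation}\label{heat}
z_j'(s)=\frac\ell\beta\Big[1+\sum_{0<|k|\le k_0}\phi_k\,e^{-\mu k^2\sigma}e^{2\pi ik\xi}+o(1)\Big],\qquad z_j''(s)=o(1).
\end{equation}
Apart from the error term, the bracket is the solution at time $\sigma$ of a heat equation with datum $\phi$. It lies between $\min\phi>0$ and $\max\phi$. So for large $N$, (\ref{valid}) holds with $c_1,c_2$ independent of $N$, and $V$ is defined for $0<t\le1$.

\medskip\noindent{\it The wide tooth.} At $t=1$ the numbers $s_0$ and $s_1$ are bounded independently of $N$. By (\ref{heat}), $z_0'$ and $z_1'$ tend to $A\ell/\beta$ uniformly on bounded intervals as $N\to\infty$. Hence $e^{-s_0}$ and $e^{-s_1}$ tend to $A\ell/\beta$, and (\ref{width}) gives
\[
\gamma_1(1)-\gamma_0(1)\to\frac{A\ell}{\beta}\,(R-1-d)=A\ell>L .
\]
Fix $N$ so large that this width exceeds $L$, and translate $V$ so that this tooth contains $[0,L]$ in its interior.

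\medskip\noindent{\it Early times.} For this $N$ all the exponents $\lambda(2\pi k/N)$ have positive real part, so $z_j'(s)\to\ell/\beta$ as $s\to-\infty$. The same computation shows that, as $t\to0$, all widths tend to $\ell$, and the range of $t|V|^q$ on each tooth tends to $[\ell/\beta,R\ell/\beta]$. The bounds in (ii) therefore hold for $0<t\le\varepsilon$, with some $\varepsilon\in(0,1)$. The rescaled solution $\varepsilon^{1/q}V(x,\varepsilon t)$ has properties (i)--(iii) with $T_V=1/\varepsilon$. \hfill$\Box$

\end{document}
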